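# One-bit linear precoding: a short proof of the Gaussian limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Ma, Liu and Swindlehurst proved that the symbol error probability of linear one-bit precoding over a large Rayleigh channel converges to that of a scalar Gaussian channel. Their proof generates two Haar matrices by a four-stage Householder recursion. We give a short, complete proof that uses one elementary identity twice. The first use gives the interference, and the second gives the quantization noise. The only input from random matrix theory is the Marchenko–Pastur law, together with the convergence of the extreme singular values.

## 1. The theorem

Fix $\gamma>1$, and let $K,N\to\infty$ with $N/K=\gamma$. The following three objects are independent.

- The channel $H\in\mathbb C^{K\times N}$ has i.i.d. $\mathcal{CN}(0,1/N)$ entries.
- The noise $n\in\mathbb C^K$ has i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries, where $\sigma\ge0$.
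- The data vector $s\in\mathbb C^K$ has i.i.d. entries, uniform on a finite constellation with $\mathbb E|s_1|^2=1$. QPSK is the constellation $\{(\pm1\pm i)/\sqrt2\}$.

Let $f:(0,\infty)\to(0,\infty)$ be continuous. If $H=UDV^*$ is a singular value decomposition, the precoder is $P=Vf(D)^{\mathsf T}U^*$, with $f$ applied to the $K$ singular values. The received vector is

$$
y=H\,q(Ps)+n,\qquad q(x)=\frac{\operatorname{sgn}\operatorname{Re}x+i\operatorname{sgn}\operatorname{Im}x}{\sqrt2}.
$$

Here $q$ acts entrywise and $\operatorname{sgn}0=1$. User $k$ decodes $y_k$ to the nearest constellation point, and $\mathrm{SEP}_k$ is the probability that this point is not $s_k$.

Let $d>0$ be a random variable whose square has the Marchenko–Pastur density

$$
\frac{\gamma}{2\pi x}\sqrt{(x-\lambda_-)(\lambda_+-x)}\quad\text{on }[\lambda_-,\lambda_+],\qquad \lambda_\pm=(1\pm\gamma^{-1/2})^2 .
$$

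Define nonnegative constants by

$$
\mu=\mathbb E[d f(d)],\qquad \nu^2=\operatorname{var}[d f(d)],\qquad \tau^2=\frac{\mathbb E[f(d)^2]}{\gamma},\qquad c=\sqrt{\frac2\pi},
$$

$$
T_s=\frac{c\mu}{\tau},\qquad T_g^2=\frac{c^2\nu^2}{\tau^2}+1-c^2 .
$$

The last two are the constants $\overline T_s$ and $\overline T_g$ of [1]. Throughout, $\Rightarrow$ denotes convergence in law, and $g,g',g''$ are independent $\mathcal{CN}(0,1)$ variables, independent of everything else.

**Theorem 1.**

**(a)** *Let $s$ consist of the first $K$ terms of a deterministic complex sequence with $\|s\|^2/K\to1$. Then*
$$
y_1\Rightarrow T_s s_1+T_g g+n_1 .
$$

**(b)** *For random data as above, $\mathrm{SEP}_k$ does not depend on $k$. It converges to the symbol error probability of the scalar channel $\bar y=T_s s_1+T_g g+n_1$.*

Part (b) for QPSK is the main theorem (Theorem 1) of [1].

## 2. Previous work and what is new

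Saxena, Fijalkow and Swindlehurst [3] derived the zero-forcing case using the Bussgang decomposition [4]. Their derivation treats the quantization error, heuristically, as independent noise.

The theorem is due to Wu, Ma, Liu and Swindlehurst. They outline its proof in [1] and give it in full in [2], where they also allow general constellations and quantizers. To my knowledge this is the only complete proof so far. The later error analysis of Zhang and Xu [6] starts from their equivalent model.

That proof treats multiplication by $U^*$, $V$, $V^*$ and $U$ as four successive stages. It then proceeds as follows.

1. It generates $U$ and $V$ adaptively by Lu's Householder dice [5].
2. It shows that this construction has the correct law.
3. It reduces the resulting products of reflectors to a model in four Gaussian vectors, with coefficients that depend on those vectors.
4. It finds the limits of the quadratic and bilinear forms in the coefficients.

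**The contribution of this note is a simpler proof**, which needs no adaptive construction, no reflectors and no equivalent vector model. It rests on two observations.

- A user's channel row and the quantizer input $Ps$ are dependent, but a rotation of the antenna space rotates them together. We can therefore hold both fixed and rotate the quantizer instead.
- After this move, the user's signal depends on the channel only through two norms and one inner product. The inner product is the signal that the user would receive without quantization, and the same symmetry argument in the user space gives its law.

The quantization error is never propagated through $D$ and $U$, so there are no cross terms to estimate.

The identity we use, Lemma 1, is classical spherical geometry. Gao and Long [7] use its real form for a randomly rotated sign quantizer in nearest-neighbour search. Related Gaussian approximations for randomly rotated quantizers appear in [8, 9]. We use no result from [1]–[9].

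## 3. The proof

### Preliminaries

Put $M=(HH^*)^{1/2}$. Its eigenvalues $d_1,\dots,d_K$ are the singular values of $H$, and they are almost surely positive. We have

$$
P=H^*M^{-1}f(M),\qquad HP=Mf(M),\qquad P^*P=f(M)^2. \tag{1}
$$

The law of $H$ is unchanged by multiplication by a unitary matrix on either side. In particular, $SMS^*\overset d=M$ for every unitary $S$.

We quote two standard facts, both needed only in probability [10, 11; see 12, Chapters 3 and 5, for complex entries].

- The empirical law of $d_1,\dots,d_K$ converges weakly to the law of $d$.
- The smallest and largest $d_j$ converge to $1-\gamma^{-1/2}$ and $1+\gamma^{-1/2}$, respectively.

By the second fact, all the $d_j$ lie in a fixed compact subinterval of $(0,\infty)$ with probability tending to one. So the first fact gives

$$
\frac1K\sum_{j=1}^K\psi(d_j)\to\mathbb E\psi(d)\qquad\text{for every continuous }\psi:(0,\infty)\to\mathbb R. \tag{2}
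$$

Here and below, convergence of random variables to a constant is in probability.

For $m\ge2$, let $\theta_m$ be the first coordinate of a uniform unit vector in $\mathbb C^{m-1}$. Such a vector is a standard Gaussian vector divided by its norm, so the law of large numbers gives $\sqrt m\,\theta_m\Rightarrow\mathcal{CN}(0,1)$.

**Lemma 1.** *Fix $a,u\in\mathbb C^m$ with $\|u\|=1$. Let $X$ be a random vector such that $SX\overset d=X$ for every unitary $S$ with $Su=u$. Then, with $\theta_m$ independent of $X$,*

$$
a^*X\overset d=(a^*u)(u^*X)+\sqrt{\|a\|^2-|a^*u|^2}\,\sqrt{\|X\|^2-|u^*X|^2}\;\theta_m .
$$

*Proof.* Let $S$ be independent of $X$, fix $u$, and act on $u^\perp$ as a Haar unitary. Write $a_\perp,X_\perp$ for the projections of $a,X$ onto $u^\perp$. Then

$$
a^*X\overset d=a^*SX=(a^*u)(u^*X)+a_\perp^*SX_\perp .
$$

Given $X$, the vector $SX_\perp$ is uniform on the sphere of radius $\|X_\perp\|$ in $u^\perp$. So the last term has the conditional law of $\|a_\perp\|\|X_\perp\|\theta_m$. ∎

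**Lemma 2.** *For deterministic unit vectors $u\in\mathbb C^K$ and continuous $\psi:(0,\infty)\to\mathbb R$, we have $u^*\psi(M)u\to\mathbb E\psi(d)$.*

*Proof.* By invariance, the law of $u^*\psi(M)u$ does not depend on $u$. We may therefore take $u=z/\|z\|$, with $z\sim\mathcal{CN}(0,I_K)$ independent of $H$. Expressing $z$ in an eigenbasis of $M$ gives

$$
u^*\psi(M)u\overset d=\frac{K^{-1}\sum_j\psi(d_j)|z_j|^2}{K^{-1}\sum_j|z_j|^2}.
$$

The denominator tends to $1$. Given $H$, the numerator has mean $K^{-1}\sum_j\psi(d_j)$ and variance $K^{-2}\sum_j\psi(d_j)^2$. By (2), these tend to $\mathbb E\psi(d)$ and $0$. Chebyshev's inequality finishes the proof. ∎

### Proof of Theorem 1(a)

Take $K$ large enough that $s\ne0$. Let $h^*$ be the first row of $H$, and put $w=Ps$, which is almost surely nonzero. Then $y_1=h^*q(w)+n_1$.

**Step 1: the signal without quantization.** Put $A=Mf(M)$ and $u=s/\|s\|$. By (1), $h^*w=\|s\|\,e_1^*Au$.

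If a unitary $S$ fixes $u$, then $SAu=(SAS^*)u\overset d=Au$. So Lemma 1 applies with $X=Au$ and $a=\|s\|e_1$, and it gives

$$
h^*w\overset d=s_1\,u^*Au+\sqrt{u^*A^2u-(u^*Au)^2}\;\sqrt{\|s\|^2-|s_1|^2}\;\theta_K .
$$

By Lemma 2, $u^*Au\to\mu$ and $u^*A^2u\to\mu^2+\nu^2$. Also $\|w\|^2=\|s\|^2\,u^*f(M)^2u$ by (1), and Lemma 2 applies to this form too. Since $\|s\|^2/K\to1$, we obtain

$$
h^*w\Rightarrow\mu s_1+\nu g',\qquad \frac{\|w\|}{\sqrt N}\to\tau>0 .
$$

Put $v=w/\|w\|$. Slutsky's theorem gives

$$
\sqrt N\,h^*v\Rightarrow\frac{\mu s_1+\nu g'}{\tau}. \tag{3}
$$

**Step 2: the quantizer.** Let $R$ be an $N\times N$ Haar unitary, independent of $H$. Replacing $H$ by $HR^*$ preserves its law and leaves $M$ unchanged. By (1), it sends $(h,w)$ to $(Rh,Rw)$. Since $q$ ignores positive scaling,

$$
h^*q(w)\overset d=h^*X,\qquad\text{where } X=R^*q(Rv).
$$

Condition on $H$, so that $h$ and $v$ are fixed. If a unitary $S$ fixes $v$, then

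$$
SX=(RS^*)^*\,q(RS^*v)\overset d=X,
$$

because $RS^*$ is again Haar. So Lemma 1 applies with $a=h$ and unit vector $v$.

We have $\|X\|^2=N$. Moreover, $Rv$ is uniform on the unit sphere whatever the value of $H$. Hence $v^*X=(Rv)^*q(Rv)$ has the conditional law of $\sqrt N c_N$, where

$$
c_N=\frac{z^*q(z)}{\sqrt N\,\|z\|},\qquad z\sim\mathcal{CN}(0,I_N).
$$

Apply Lemma 1 and remove the conditioning. This gives the exact identity

$$
h^*q(w)\overset d=c_N\,\sqrt N\,h^*v+\sqrt{1-|c_N|^2}\,\sqrt{\|h\|^2-|h^*v|^2}\;\sqrt N\,\theta_N, \tag{4}
$$

in which $H$, $c_N$ and $\theta_N$ are independent.

By the law of large numbers, $\|h\|^2\to1$ and

$$
c_N\to\mathbb E[\bar z_1q(z_1)]=\sqrt2\,\mathbb E|\operatorname{Re}z_1|=c .
$$

By (3), $h^*v\to0$. The variables $\sqrt N h^*v$ and $\sqrt N\theta_N$ are independent, so they converge jointly. Slutsky's theorem turns (4) into

$$
h^*q(w)\Rightarrow\frac c\tau(\mu s_1+\nu g')+\sqrt{1-c^2}\,g''\;\overset d=\;T_ss_1+T_gg .
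$$

Adding the independent noise $n_1$ proves (a). ∎

### Proof of Theorem 1(b)

Apply the same permutation to the rows of $H$ and to the entries of $s$ and $n$. This preserves their joint law, leaves $Ps$ unchanged, and permutes the entries of $y$. Hence $\mathrm{SEP}_k=\mathrm{SEP}_1$.

Realize $s$ as the first $K$ terms of one infinite i.i.d. sequence, and condition on that sequence. By the strong law of large numbers, part (a) applies to almost every realization.

The limit law in (a) has a density, even when $\sigma=0$, because $T_g^2\ge1-2/\pi>0$. The boundary of each decision region lies in finitely many lines, so it has probability zero under this law. By the portmanteau theorem, the conditional error probability converges to that of the scalar channel with input $s_1$. Bounded convergence gives (b). ∎

This completes the proof of the theorem.

**Remark.** For QPSK the limit is $2Q(\sqrt r)-Q(\sqrt r)^2$, where $Q$ is the standard normal tail function and $r=T_s^2/(T_g^2+\sigma^2)$. The optimal precoder then follows by the Cauchy–Schwarz argument of [1]. With $\rho=(1-c^2+\sigma^2)/(c^2\gamma)$,

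$$
\frac r{1+r}=\frac{(\mathbb E[d f(d)])^2}{\mathbb E[(d^2+\rho)f(d)^2]}\le\mathbb E\frac{d^2}{d^2+\rho},
$$

and equality holds for regularized zero-forcing, $f(x)=x/(x^2+\rho)$.

## 4. General quantizers

This section is not needed for Theorem 1. It shows that the same proof covers the wider classes of $f$ and $q$ considered in [2].

**Theorem 2.** *Let $f:(0,\infty)\to(0,\infty)$ be Borel, almost everywhere continuous, and bounded on compact sets. Let $q:\mathbb C\to\mathbb C$ be Borel, almost everywhere continuous, and bounded. Keep the definitions of $\mu,\nu,\tau$, and now put*

$$
c=\mathbb E[\bar g\,q(\tau g)],\qquad b^2=\mathbb E|q(\tau g)|^2,
$$

$$
T_s=\frac{c\mu}\tau,\qquad T_g^2=\frac{|c|^2\nu^2}{\tau^2}+b^2-|c|^2 .
$$

*Then Theorem 1(a) holds. If $T_g^2+\sigma^2>0$, then Theorem 1(b) holds too, also when the receiver multiplies its input by a fixed nonzero number before decoding.*

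*Proof.* Since $d$ has a density, (2) extends to Borel functions $\psi$ that are almost everywhere continuous and bounded on compact sets. Lemma 2 and Step 1 are therefore unchanged.

In Step 2, take $X=R^*q(Rw)$, which has the same symmetry. Let $z\sim\mathcal{CN}(0,I_N)$ be independent of $H$. Given $H$, the vector $Rw$ has the law of $\tau_Nz$, where $\tau_N=\|w\|/\|z\|$. Thus (4) holds with $b_N^2-|c_N|^2$ in place of $1-|c_N|^2$, where

$$
c_N=\frac{z^*q(\tau_Nz)}{\sqrt N\,\|z\|},\qquad b_N=\frac{\|q(\tau_Nz)\|}{\sqrt N},
$$

and $\theta_N$ is independent of $(H,z)$.

By Step 1, $\tau_N\to\tau$. The function $q$ is bounded and almost surely continuous at $\tau z_1$. By symmetry among the coordinates of $z$,

$$
\frac1N\,\mathbb E\|q(\tau_Nz)-q(\tau z)\|^2=\mathbb E|q(\tau_Nz_1)-q(\tau z_1)|^2\to0 .
$$

Replacing $\tau_N$ by $\tau$ changes each of $c_N$ and $b_N$ by at most $\|q(\tau_Nz)-q(\tau z)\|/\sqrt N$. The law of large numbers therefore gives $c_N\to c$ and $b_N^2\to b^2$.

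The rest of the proof is unchanged. The assumption $T_g^2+\sigma^2>0$ ensures that the limit law has a density, and rescaled decision regions still have boundaries of measure zero. ∎
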